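\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On Newton and Maclaurin inequalities\\ for zonotopes and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the intrinsic volumes of a zonotope with $m$ generators satisfy Newton's inequalities of order $m$, although their generating polynomial may have non-real roots. This is a Euclidean counterpart of Mason's ultra-log-concavity conjecture for matroids. We obtain it in a stronger form, which is sharp for cubes and for regular rhombic dodecahedra in every dimension, and for sums of $p$-th powers of determinants with $0<p\le2$. We also prove the vector-valued Maclaurin conjecture of Brazitikos and McIntyre for all exponents. The main new tool is that Lorentzian set functions remain Lorentzian when they are raised to a power in $(0,1)$. It also yields Alexandrov-Fenchel type inequalities for moments of the coordinate projections of arbitrary convex bodies.
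\end{abstract}

\tableofcontents

\section{Introduction}

Volumes of Minkowski sums behave in many respects like determinants of sums of positive semidefinite matrices. For sums of segments the two objects belong to a single family. Given $v_1,\dots,v_m\in\R^n$ and $S\subset[m]=\{1,\dots,m\}$, let $|v_S|$ be the $|S|$-dimensional volume of the parallelotope spanned by $(v_i)_{i\in S}$, and put
\[
s_k(p)=\sum_{|S|=k}|v_S|^p,\qquad p>0 .
\]
Then $s_k(1)$ is the $k$-th intrinsic volume $V_k(Z)$ of the zonotope $Z=\sum_i[0,v_i]$. The number $s_k(2)$ is the $k$-th elementary symmetric function of the eigenvalues of the Gram matrix. As $p\to0$, $s_k(p)$ tends to the number of linearly independent subfamilies of size $k$. At both ends of the interval $0\le p\le2$ one has
\begin{equation}\label{eq:newton}
s_k(p)^2\ \ge\ \frac{k+1}{k}\cdot\frac{m-k+1}{m-k}\ s_{k-1}(p)\,s_{k+1}(p).
\end{equation}
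For $p=2$ these are Newton's inequalities for a polynomial with real roots. For $p=0$ they are the strongest form of Mason's conjecture, proved for all matroids by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV3} and by Br\"and\'en and Huh \cite{BH}.

The geometric case $p=1$ is less well understood. Fradelizi, Madiman, Meyer and Zvavitch \cite{FMMZ} examined which properties of determinants are shared by zonoids. They conjectured that volume is log-submodular on zonoids or, equivalently, that
\begin{equation}\label{eq:LW}
|A|\,|P_{[u,v]^\perp}A|_{n-2}\le|P_{u^\perp}A|_{n-1}\,|P_{v^\perp}A|_{n-1}
\end{equation}
for every zonoid $A$ and all orthonormal $u,v$. They also conjectured that, for $m\le n$,
\begin{equation}\label{eq:concave}
t\longmapsto\Big|A+t\sum_{i=1}^m[0,v_i]\Big|^{1/m}\quad\text{is concave on }\R_+ .
\end{equation}
They proved \eqref{eq:LW} in $\R^3$, and showed that the Steiner polynomial of a zonoid can have non-real roots. For $n\ge4$, inequality \eqref{eq:LW}, and with it \eqref{eq:concave}, was disproved by Skorupinski \cite{Sko} and by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch \cite{FHMNWZ}. Thus neither real roots nor log-submodularity is available at $p=1$, and it is natural to ask whether their numerical consequences survive.

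A precise conjecture of this kind, which motivated the last part of \cite{FMMZ}, is due to Brazitikos and McIntyre \cite{BM}. It is the vector-valued Maclaurin inequality
\begin{equation}\label{eq:maclaurin}
\left(\frac{s_k(p)}{\binom mk}\right)^{\frac1{kp}}\le\left(\frac{s_{k-1}(p)}{\binom m{k-1}}\right)^{\frac1{(k-1)p}},\qquad 2\le k\le n\le m,
\end{equation}
for all $p>0$ and for the limits of these power means at $p=0$ and $p=\infty$. They proved the two limiting cases and, when $m=n$, the case $p=2$ and the case $p=1$ with $k\in\{2,3,n\}$. Further partial results are due to Jo\'os and L\'angi \cite{JL}, who also solved several isoperimetric problems for zonotopes with $n$ or $n+1$ generators.

Our first main result is that \eqref{eq:newton} holds for all $0<p\le2$. More is true: for $1\le k<n\le m$,
\begin{equation}\label{eq:main}
s_k(p)^2\ \ge\ \frac{k+1}{k}\left(\frac{m-k+1}{m-k}\right)^{1-\frac p2}\left(\frac{n-k+1}{n-k}\right)^{\frac p2}s_{k-1}(p)\,s_{k+1}(p).
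\end{equation}
For $p=1$ this is an Alexandrov-Fenchel inequality for zonotopes which takes the number of generators into account. When $m=n$ or $m=n+1$ it is sharp for every $k$, and it solves the isoperimetric problem for every pair of intrinsic volumes. Our second main result is that \eqref{eq:maclaurin} holds for all $m,n,k,p$. For $p\le2$ this follows from \eqref{eq:newton}. Since \eqref{eq:newton} fails for large $p$, we treat the general case by a separate entropy argument.

Inequality \eqref{eq:main} comes from a general fact about the Lorentzian polynomials of \cite{BH}. We show that, for $0<\alpha<1$,
\begin{equation}\label{eq:power}
\sum_{S\subset[m]}c_S\,x^Sy^{m-|S|}\ \text{ Lorentzian}\quad\Longrightarrow\quad\sum_{S\subset[m]}c_S^\alpha\,x^Sy^{m-|S|}\ \text{ Lorentzian}.
\end{equation}
When all sets in the support of $c$ have the same size, this is a theorem of \cite{ALOV2}. For general $c$, the power rule of \cite[Proposition 3.25]{BH} gives the conclusion only after $c_S^\alpha$ is divided by $((m-|S|)!)^{1-\alpha}$; see also \cite{RSJ}. That rule leads to \eqref{eq:main} without the factor involving $m$, which is the factor needed for \eqref{eq:newton} and for the sharp cases. The new ingredient in \eqref{eq:power} is a rank one upper bound for entrywise powers of a distance matrix (Lemma~\ref{lem:key}). The reduction to such a bound follows the proofs of Mason's conjecture \cite{ALOV3,BH}. A bound of the same type for ultrametrics underlies the extension of that conjecture to valuated matroids in \cite{Tree}.

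The sections are arranged as follows. Section~\ref{sec:prelim} recalls what we need about volumes and Lorentzian polynomials. We prove \eqref{eq:power} in Section~\ref{sec:power}, and \eqref{eq:main} and \eqref{eq:maclaurin} in Section~\ref{sec:det}. Section~\ref{sec:vol} gives the geometric consequences, among them \eqref{eq:concave} when $A$ is an ellipsoid. There we also show that no constant smaller than $\pi^2/8$ can repair \eqref{eq:LW} in all dimensions. We do not determine the best constant in \eqref{eq:LW}.

\section{Preliminaries on volumes and Lorentzian polynomials}\label{sec:prelim}

Our reference for convex geometry is \cite{Sch}. We denote by $|K|$ the volume of $K\subset\R^n$, by $P_E$ the orthogonal projection onto a subspace $E$, and by $\kappa_j$ the volume of the Euclidean unit ball $B_2^j$. The sequence $(\kappa_j)$ is log-concave, because $\Gamma$ is log-convex. We have $|v_S|^2=\det(\langle v_i,v_j\rangle)_{i,j\in S}$, with $|v_\emptyset|=1$. We write $x^S=\prod_{i\in S}x_i$, and abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. Throughout, $m\ge2$. For $x\in\R_+^m$, Steiner's formula for a zonotope reads
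\begin{equation}\label{eq:steiner}
\Big|B_2^n+\sum_{i=1}^mx_i[0,v_i]\Big|=\sum_{|S|\le n}\kappa_{n-|S|}\,|v_S|\,x^S .
\end{equation}

A set $\mathcal A$ of integer vectors is M-convex if, whenever $a,b\in\mathcal A$ and $a_i>b_i$, there is $j$ with $a_j<b_j$ and $a-e_i+e_j\in\mathcal A$. A homogeneous polynomial of degree $d\ge2$ with non-negative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form with at most one positive eigenvalue. We use the following results of \cite[Sections 2 and 4.1]{BH}.
\begin{itemize}
\item[(L1)] The class of Lorentzian polynomials of degree $d$ is closed under limits, and under substitution of linear forms with non-negative coefficients for the variables.
\item[(L2)] If $\sum_ka_kx^ky^{d-k}$ is Lorentzian, then the sequence $a_k/\binom dk$ is log-concave.
\item[(L3)] If $f$ is Lorentzian of degree $d$, then $f^{1/d}$ is concave on the positive orthant.
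\item[(L4)] For compact convex sets $K_1,\dots,K_r\subset\R^n$, the polynomial $|x_1K_1+\dots+x_rK_r|$ is Lorentzian.
\end{itemize}

For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite. The matrix with all entries equal to $1$ is denoted by $J$, and $M^{\circ\alpha}$ is the matrix with entries $M_{ij}^\alpha$. The next lemma is the refinement of Schur's product theorem used by Vyb\'iral \cite{Vyb}.

\begin{lem}\label{lem:schur}
Let $M$ be a positive semidefinite matrix with unit diagonal and rank at most $r$. Then $M^{\circ2}\succeq\frac1rJ$.
\end{lem}

\begin{proof}
Write $M_{ij}=\langle u_i,u_j\rangle$ with unit vectors $u_i\in\R^r$. For real numbers $\xi_i$, put $T=\sum_i\xi_i\,u_i\otimes u_i$. Then $\sum_{i,j}\xi_i\xi_jM_{ij}^2=\operatorname{tr}T^2\ge\frac1r(\operatorname{tr}T)^2=\frac1r(\sum_i\xi_i)^2$.
\end{proof}

\section{Powers of Lorentzian set functions}\label{sec:power}

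\subsection{A local criterion}

\begin{defn}
A set function $c:2^{[m]}\to\R_+$ is \emph{Lorentzian} if the polynomial
\[
f_c(x,y)=\sum_{S\subset[m]}c_S\,x^Sy^{m-|S|}
\]
is Lorentzian.
\end{defn}

Up to normalization, these are the Lorentzian measures of \cite{BH}. Setting all the $x_i$ equal and using (L1) and (L2), we see that for a Lorentzian $c$
\begin{equation}\label{eq:ulc}
k\longmapsto\binom mk^{-1}\sum_{|S|=k}c_S\quad\text{is log-concave.}
\end{equation}

We say that $c$ has \emph{matroid support} if the sets with $c_S>0$ are the independent sets of a matroid. When $c_\emptyset>0$, this is equivalent to the M-convexity of the support of $f_c$. Indeed, exchange with the monomial $y^m$ shows that the family is closed under taking subsets, and exchange in the coordinate $y$ is the augmentation axiom. Conversely, let $S,T$ be independent and $i\in S\setminus T$. If $|S|>|T|$ we exchange $x_i$ for $y$, and otherwise we augment $S-i$ from $T$.

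Let $c$ have matroid support and let $c_S>0$. We define a matrix $D^S=D^S(c)$, indexed by the elements $i\notin S$ with $c_{S+i}>0$, by
\[
D^S_{ii}=0,\qquad D^S_{ij}=\frac{c_S\,c_{S+i+j}}{c_{S+i}\,c_{S+j}}\quad(i\ne j).
\]

\begin{lem}\label{lem:local}
A set function $c$ with matroid support is Lorentzian if and only if
\[
D^S\preceq\Big(1-\frac1{m-|S|}\Big)J
\]
for every $S$ with $c_S>0$ and $|S|\le m-2$.
\end{lem}

\begin{proof}
Since $f_c$ is affine in each $x_i$, its non-zero derivatives of order $m-2$ are $\partial_x^S\partial_y^{N-2}f_c$, where $c_S>0$ and $N=m-|S|\ge2$. Such a derivative is $(N-2)!/2$ times the quadratic form
\[
N(N-1)\,c_S\,y^2+2(N-1)\,y\sum_{i\notin S}c_{S+i}\,x_i+\sum_{\substack{i,j\notin S\\ i\ne j}}c_{S+i+j}\,x_ix_j .
\]
The coefficient of $y^2$ is positive. Completing the square in $y$, we find that the form has at most one positive eigenvalue if and only if
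\[
\sum_{i\ne j}c_{S+i+j}\,x_ix_j\le\frac{N-1}{N\,c_S}\Big(\sum_ic_{S+i}\,x_i\Big)^2\qquad\text{for all real }x .
\]
The variables with $c_{S+i}=0$ appear on neither side. The substitution $\xi_i=c_{S+i}x_i$ gives the stated condition.
\end{proof}

If $(\gamma_k)$ is a positive sequence and $c'_S=\gamma_{|S|}c_S$, then
\begin{equation}\label{eq:rescale}
D^S(c')=\frac{\gamma_j\gamma_{j+2}}{\gamma_{j+1}^2}\,D^S(c),\qquad j=|S| .
\end{equation}
So any rank one bound on the matrices $D^S$ gives an inequality of Newton type.

\begin{cor}\label{cor:local}
Let $c$ have matroid support and put $s_k=\sum_{|S|=k}c_S$. Let $\rho_0,\dots,\rho_{m-2}>0$ be such that $D^S\preceq\rho_{|S|}J$ whenever $c_S>0$ and $|S|\le m-2$. Then
\[
(k+1)\,s_{k+1}s_{k-1}\le\rho_{k-1}\,k\,s_k^2,\qquad1\le k\le m-1 .
\]
\end{cor}

\begin{proof}
Define $\gamma_0=\gamma_1=1$ and $\gamma_j\gamma_{j+2}/\gamma_{j+1}^2=(1-\frac1{m-j})/\rho_j$. By \eqref{eq:rescale} and Lemma~\ref{lem:local}, the set function $\gamma_{|S|}c_S$ is Lorentzian. Hence \eqref{eq:ulc} gives
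\[
\frac{\gamma_{k-1}\gamma_{k+1}}{\gamma_k^2}\,s_{k-1}s_{k+1}\le\frac k{k+1}\cdot\frac{m-k}{m-k+1}\,s_k^2,
\]
which is the claim.
\end{proof}

\subsection{Entrywise powers}

The Taylor coefficients of $1-(1-t)^\alpha$ are non-negative. This is the classical reason why a power $\alpha<1$ of a matrix of squared Euclidean distances is again such a matrix. To keep track of a rank one bound we need more, because Lemma~\ref{lem:schur} says nothing about odd powers. The next lemma groups all the non-linear terms into a single square.

\begin{lem}\label{lem:series}
Let $0<\alpha<1$. There is a power series $g$, with non-negative coefficients of sum $1$, such that
\[
1-(1-t)^\alpha=\alpha t+(1-\alpha)\,g(t)^2,\qquad-1\le t\le1 .
\]
\end{lem}

\begin{proof}
On $[-1,1]$ we have $1-(1-t)^\alpha=\sum_{k\ge1}a_kt^k$, where $a_1=\alpha$ and $a_{k+1}/a_k=(k-\alpha)/(k+1)$. The $a_k$ are positive and their sum is $1$. Put $h_k=a_{k+2}/a_2$ and $h(t)=\sum_{k\ge0}h_kt^k$. The ratios $h_{k+1}/h_k$ increase with $k$.

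Define a formal power series $q=\sum_{k\ge1}q_kt^k$ by $h=1/(1-q)$. By a theorem of Kaluza \cite{Kal}, all the $q_k$ are non-negative. We recall the proof. We have $q_1=h_1>0$, and the relations $h_k=\sum_{j=1}^kq_jh_{k-j}$ give, for $k\ge1$,
\[
q_{k+1}=\sum_{j=1}^kq_jh_{k-j}\Big(\frac{h_{k+1}}{h_k}-\frac{h_{k-j+1}}{h_{k-j}}\Big),
\]
so the assertion follows by induction.

Since $(1-z)^{-1/2}$ has positive coefficients, the formal series $g=\sqrt{\alpha/2}\;t\,(1-q)^{-1/2}$ has non-negative coefficients. As $a_2=\alpha(1-\alpha)/2$, it satisfies $(1-\alpha)g^2=\sum_{k\ge2}a_kt^k$. Adding up the coefficients on both sides, all of which are non-negative, we see that those of $g$ have sum $1$. Thus $g$ converges absolutely on $[-1,1]$, and the identity holds there.
\end{proof}

\begin{lem}\label{lem:key}
Let $N\ge2$, $\rho>0$ and $0<\alpha\le1$. Let $D$ be a symmetric matrix of size at most $N$, with non-negative entries and zero diagonal. If $D\preceq\rho J$, then
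\[
D^{\circ\alpha}\preceq\rho^\alpha\Big(1-\frac1N\Big)^{1-\alpha}J .
\]
\end{lem}

\begin{proof}
We may assume that $\alpha<1$ and, multiplying $D$ by a constant, that $\rho=1-\frac1N$. Then $G=J-D$ has unit diagonal and $G\succeq\frac1NJ$. In particular $G$ is positive semidefinite and its entries lie in $[-1,1]$. Let $M_{ij}=g(G_{ij})$, with $g$ as in Lemma~\ref{lem:series}. By Schur's product theorem $M$ is positive semidefinite, and its diagonal entries equal $g(1)=1$. Its rank is at most $N$. Lemmas~\ref{lem:series} and \ref{lem:schur} now give
\[
J-D^{\circ\alpha}=\alpha\,G+(1-\alpha)\,M^{\circ2}\succeq\frac\alpha NJ+\frac{1-\alpha}NJ=\frac1NJ .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:power}
If $c:2^{[m]}\to\R_+$ is Lorentzian and $0<\alpha\le1$, then $c^\alpha$ is Lorentzian.
\end{thm}

\begin{proof}
Suppose first that $c_\emptyset>0$. Then $c$ and $c^\alpha$ have the same matroid support, and $D^S(c^\alpha)=D^S(c)^{\circ\alpha}$ has size at most $N=m-|S|$. The conclusion follows from Lemma~\ref{lem:local} and from Lemma~\ref{lem:key} with $\rho=1-\frac1N$.

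In general we may assume $c\not\equiv0$. For $\eps>0$ put $b_S=\sum_{T\supset S}\eps^{|T|-|S|}c_T$. Then $b_\emptyset>0$, and $f_b(x,y)=f_c(x_1+\eps y,\dots,x_m+\eps y,y)$ is Lorentzian by (L1). So $b^\alpha$ is Lorentzian. We let $\eps\to0$ and use (L1) again.
\end{proof}

\section{Inequalities for sums of powers of determinants}\label{sec:det}

\subsection{The case $p\le2$}

Fix $v_1,\dots,v_m\in\R^n$. The set function $c_S=|v_S|^p$ has matroid support. Suppose that $|v_S|>0$. For $i\notin S$, let $w_i$ be the projection of $v_i$ onto the orthogonal complement of $\operatorname{span}(v_j:j\in S)$, and let $u_i=w_i/|w_i|$ when $w_i\neq0$. Since $|v_{S+i}|=|v_S|\,|w_i|$ and $|v_{S+i+j}|=|v_S|\,|w_i\wedge w_j|$, we have
\begin{equation}\label{eq:sine}
D^S_{ij}=\big(1-\langle u_i,u_j\rangle^2\big)^{p/2}.
\end{equation}
There are at most $m-|S|$ vectors $u_i$, and they lie in a space of dimension $n-|S|$. In particular $D^S$ is zero or empty when $|S|\ge n-1$.

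Recall that $v_1,\dots,v_m$ form an \emph{equiangular tight frame} if they have the same non-zero length, $|\langle v_i,v_j\rangle|$ is the same for all $i\ne j$, and $\sum_iv_i\otimes v_i$ is a multiple of the identity.

\begin{thm}\label{thm:newton}
Let $v_1,\dots,v_m\in\R^n$ and $0<p\le2$.
\begin{enumerate}
\item The set function $S\mapsto|v_S|^p$ is Lorentzian. In particular \eqref{eq:newton} holds for $1\le k<m$.
\item If $2\le n\le m$, then \eqref{eq:main} holds. In other words, the sequence
\[
\sigma_k=\frac{s_k(p)}{\binom mk^{1-p/2}\binom nk^{p/2}},\qquad0\le k\le n,
\]
is log-concave. Consequently $\sigma_k^{1/k}\ge\sigma_l^{1/l}$ for $1\le k<l\le n$.
\item If moreover $p<2$ and $\sigma_k^{1/k}=\sigma_l^{1/l}>0$ for some $k<l$, then the vectors form an equiangular tight frame. Conversely, for such a frame with $m\in\{n,n+1\}$, all the inequalities in 2.\ are equalities.
\end{enumerate}
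\end{thm}

\begin{proof}
1. For $p=2$, formula \eqref{eq:sine} and Lemma~\ref{lem:schur} with $r=m-|S|$ give the condition of Lemma~\ref{lem:local}. Theorem~\ref{thm:power} with $\alpha=p/2$ gives the general case, and \eqref{eq:newton} is then \eqref{eq:ulc}.

2. Let $j=|S|\le n-2$. Lemma~\ref{lem:schur} with $r=n-j$ shows that the matrix $(1-\langle u_a,u_b\rangle^2)_{a,b}$ is at most $(1-\frac1{n-j})J$. By Lemma~\ref{lem:key},
\[
D^S\preceq\rho_jJ,\qquad\rho_j=\Big(1-\frac1{n-j}\Big)^{\frac p2}\Big(1-\frac1{m-j}\Big)^{1-\frac p2}.
\]
For $j\ge n-1$ we take $\rho_j=1$. Corollary~\ref{cor:local} is now exactly \eqref{eq:main}. We have $\sigma_0=1$, and $\sigma_k>0$ precisely when $k$ is at most the rank of the family. So log-concavity implies that $\sigma_k^{1/k}$ is non-increasing.

3. If $\sigma_k^{1/k}=\sigma_l^{1/l}>0$, the concave sequence $\log\sigma_j$ is linear on $\{0,\dots,l\}$. Hence $\sigma_2=\sigma_1^2$, that is, $2s_2(p)/s_1(p)^2=\rho_0$. Write $v_i=|v_i|u_i$ with unit vectors $u_i$, and put $\xi_i=|v_i|^p/s_1(p)$ and $T=\sum_i\xi_i\,u_i\otimes u_i$. Then $\sum_i\xi_i=\operatorname{tr}T=1$, and H\"older's inequality gives
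\[
\rho_0=\sum_{i\ne j}\xi_i\xi_j\big(1-\langle u_i,u_j\rangle^2\big)^{\frac p2}\le\big(1-\operatorname{tr}T^2\big)^{\frac p2}\Big(1-\sum_i\xi_i^2\Big)^{1-\frac p2}\le\rho_0 .
\]
Equality in the second inequality forces $T=\frac1nI$ and $\xi_i=\frac1m$ for all $i$. Equality in the first then forces $|\langle u_i,u_j\rangle|$ to be constant for $i\neq j$.

For the converse, consider a tight frame of unit vectors. If $m=n$, it is an orthonormal basis. If $m=n+1$, its Gram matrix is $\frac{n+1}n(I-w\otimes w)$ for a unit vector $w$, and the diagonal gives $w_i^2=\frac1{n+1}$. So, up to signs, the vectors are the vertices of a centered regular simplex. In both cases $|v_S|$ depends only on $|S|$, whence $s_k(p)=\binom mk^{1-p/2}s_k(2)^{p/2}$. The Gram matrix has $n$ non-zero eigenvalues, all equal to $m/n$, so $s_k(2)=\binom nk(m/n)^k$. Therefore $\sigma_k=(m/n)^{kp/2}$.
\end{proof}

\begin{rem}\label{rem:roots}
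Theorem~\ref{thm:newton} is not explained by real roots, even for parallelotopes. Take three unit vectors with all inner products equal to $\eps$, and $p=1$. Then
\[
\sum_ks_k(1)\,t^k=1+3t+3\sqrt{1-\eps^2}\;t^2+\sqrt{1-3\eps^2+2\eps^3}\;t^3 .
\]
At $t=-1+\eps z$ this equals $\eps^3(z^3-\frac32z-1)+O(\eps^4)$. The cubic in $z$ has negative discriminant, so there are non-real roots for small $\eps>0$.
\end{rem}

When the number of vectors is not restricted, Corollary~\ref{cor:local} gives a second sharp inequality. For $p=1$ it is the Alexandrov-Fenchel inequality for the intrinsic volumes of a zonoid.

\begin{prop}\label{prop:random}
Let $0<p\le2$, let $X$ be a random vector in $\R^n$ with $\E|X|^p<\infty$, and let $Y$ be a standard Gaussian vector. Put $M_k(X)=\E|X_1\wedge\dots\wedge X_k|^p$, where the $X_i$ are independent copies of $X$. Then the sequence $M_k(X)/M_k(Y)$, $0\le k\le n$, is log-concave.
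\end{prop}

\begin{proof}
For $r\ge2$, let $\omega$ be the uniform probability measure on $S^{r-1}$, and put $\tau_r=\int(1-\langle u,w\rangle^2)^{p/2}\,d\omega(w)$. This number does not depend on $u\in S^{r-1}$. The kernel $1-(1-\langle u,w\rangle^2)^{p/2}$ is a power series in $\langle u,w\rangle$ with non-negative coefficients, so it is positive semidefinite. Testing it on the signed measure $\sum_i\xi_i\delta_{u_i}-(\sum_i\xi_i)\,\omega$ and using \eqref{eq:sine}, we get $D^S\preceq\tau_{n-|S|}J$ for $|S|\le n-2$.

Suppose that $X$ takes finitely many values $z_i$. Put $v_i=\mathbb P(X=z_i)^{1/p}z_i$, and add zero vectors so that $m\ge n$. Then $M_k(X)=k!\,s_k(p)$, and Corollary~\ref{cor:local} gives
\[
M_{k+1}(X)\,M_{k-1}(X)\le\tau_{n-k+1}\,M_k(X)^2,\qquad1\le k<n .
\]
This extends to every $X$ by approximation, using Hadamard's inequality and dominated convergence. Finally, let $\chi_r$ be the norm of a standard Gaussian vector in $\R^r$. The Gram-Schmidt process gives $M_k(Y)=\prod_{j<k}\E\chi_{n-j}^p$, and polar coordinates give $\E\chi_{r-1}^p=\tau_r\,\E\chi_r^p$. So the last display is an equality for $Y$.
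\end{proof}

\subsection{The case of arbitrary $p$}

The method above stops at $p=2$.

\begin{prop}
For every $p>2$ there are vectors for which $S\mapsto|v_S|^p$ is not Lorentzian. For $p$ large enough, \eqref{eq:newton} fails with $m=4$, $n=3$ and $k=2$.
\end{prop}

\begin{proof}
Take unit vectors in the plane with polar angles $-\eps,0,\eps$, and $\xi=(1,-2,1)$. Then $\sum_i\xi_i=0$, while $\langle D^\emptyset\xi,\xi\rangle=2\sin^p(2\eps)-8\sin^p\eps>0$ for small $\eps$. This violates the condition of Lemma~\ref{lem:local}.

For the second statement, let $u_1,u_2,u_3\in S^1$ have sum zero, and put $v_i=(1,u_i)$ for $i\le3$ and $v_4=(\sqrt3,0,0)$. As $p\to\infty$, $s_k(p)^{1/p}$ tends to $\max_{|S|=k}|v_S|$. For $k=1,2,3$ these maxima are $\sqrt3$, $\sqrt{15}/2$ and $3\sqrt3/2$, and $\frac{15}4<\frac92$.
\end{proof}

The Maclaurin inequality nevertheless holds for every $p$. It needs only an inequality of Loomis-Whitney type, a hypothesis which is unaffected by taking powers. The entropy inequality \eqref{eq:contraction} in the next proof is the case of uniform matroids of a result of Cryan, Guo and Mousa \cite{CGM}. We prove it directly, since we need its equality case.

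\begin{thm}\label{thm:abstract}
Let $2\le k\le m$, and let $c:2^{[m]}\to\R_+$ satisfy
\begin{equation}\label{eq:hyp}
c_S^{\,k-1}\le\prod_{i\in S}c_{S-i}\qquad\text{whenever }|S|=k .
\end{equation}
Put $\mu_j=\binom mj^{-1}\sum_{|S|=j}c_S$. Then $\mu_k^{1/k}\le\mu_{k-1}^{1/(k-1)}$. If equality holds and $\mu_k>0$, then $c$ is constant on the sets of size $k$ and on the sets of size $k-1$.
\end{thm}

\begin{proof}
We may assume $\mu_k>0$. Choose a set $S$ of size $k$ with probability proportional to $c_S$, and list its elements in a uniformly random order $X_1,\dots,X_k$. Put $S_j=\{X_1,\dots,X_j\}$ and, with $H$ the Shannon entropy,
\[
\delta_j=\log\frac{m!}{(m-j)!}-H(X_1,\dots,X_j),\qquad0\le j\le k .
\]
Thus $\delta_0=0$, and $\delta_j\ge0$ with equality only if $S_j$ is uniformly distributed.

We first show that $(\delta_j)$ is convex. Let $1\le j<k$ and $N=m-j+1$. By exchangeability,
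\[
\delta_{j+1}-2\delta_j+\delta_{j-1}=I(X_j;X_{j+1}\mid X_1,\dots,X_{j-1})+\log\Big(1-\frac1N\Big),
\]
where $I$ denotes mutual information. Given $X_1,\dots,X_{j-1}$, the variables $X_j$ and $X_{j+1}$ are distinct and have the same law $\pi$ on a set of $N$ elements. If $\pi_{ab}$ is their joint law, Jensen's inequality gives
\begin{equation}\label{eq:info}
\sum_{a\ne b}\pi_{ab}\log\frac{\pi_{ab}}{\pi_a\pi_b}\ \ge\ -\log\Big(1-\sum_a\pi_a^2\Big)\ \ge\ -\log\Big(1-\frac1N\Big).
\end{equation}
This proves convexity. Since $\delta_0=0$, it follows that
\begin{equation}\label{eq:contraction}
k\,\delta_{k-1}\le(k-1)\,\delta_k .
\end{equation}

For $j\in\{k-1,k\}$, Gibbs' inequality says that $\log\mu_j\ge\E\log c_{S_j}-\delta_j$, with equality if and only if the law of $S_j$ is proportional to $c$. In particular there is equality for $j=k$. By \eqref{eq:hyp} and exchangeability, $k\,\E\log c_{S_{k-1}}\ge(k-1)\,\E\log c_{S_k}$. Therefore
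\[
k\log\mu_{k-1}\ge k\,\E\log c_{S_{k-1}}-k\,\delta_{k-1}\ge(k-1)\big(\E\log c_{S_k}-\delta_k\big)=(k-1)\log\mu_k .
\]

Suppose that equality holds. Then \eqref{eq:contraction} is an equality, so the convex sequence $(\delta_j)$ is linear. Equality in \eqref{eq:info} for $j=1$ shows that $X_1$ is uniform. Hence $\delta_1=0$ and all the $\delta_j$ vanish. So $S_{k-1}$ and $S_k$ are uniform. Their laws are also proportional to $c$, by the equality case of Gibbs' inequality.
\end{proof}

\begin{thm}\label{thm:BM}
Let $v_1,\dots,v_m\in\R^n$, $0<p<\infty$ and $2\le k\le m$. Then the vector-valued Maclaurin inequality \eqref{eq:maclaurin} holds. If its right-hand side is positive, equality holds if and only if the vectors are pairwise orthogonal and have the same length.
\end{thm}

\begin{proof}
Let $|S|=k$ and $|v_S|>0$, and let $(v_i^*)_{i\in S}$ be the basis dual to $(v_i)_{i\in S}$ in their span. Then $|v_i^*|=|v_{S-i}|/|v_S|$ and $|v_S^*|=1/|v_S|$. Hadamard's inequality for the dual basis is thus Sz\'asz's inequality
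\begin{equation}\label{eq:szasz}
|v_S|^{k-1}\le\prod_{i\in S}|v_{S-i}| .
\end{equation}
Equality holds only if the $v_i^*$, and hence the $v_i$ with $i\in S$, are pairwise orthogonal. So $c_S=|v_S|^p$ satisfies \eqref{eq:hyp}, and Theorem~\ref{thm:abstract} gives \eqref{eq:maclaurin}.

If both sides are equal and positive, then $c_S=\mu_k$ for $|S|=k$ and $c_S=\mu_{k-1}$ for $|S|=k-1$, with $\mu_k^{k-1}=\mu_{k-1}^k$. Hence \eqref{eq:szasz} is an equality for every $S$, and all the vectors are pairwise orthogonal. The product of any $k-1$ of their lengths is then the same. As $1\le k-1<m$, the lengths are equal. The converse is clear.
\end{proof}

\section{Inequalities for volumes}\label{sec:vol}

\subsection{Intrinsic volumes of zonotopes}

The zonotope generated by the vertices of a centered regular simplex in $\R^n$ is called a \emph{regular rhombic dodecahedron}, as in \cite{JL}. Changing the sign of a generator only translates a zonotope. So Theorem~\ref{thm:newton} with $p=1$ gives the following.

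\begin{cor}\label{cor:zonotope}
Let $2\le n\le m$, and let $Z\subset\R^n$ be a sum of $m$ segments. Then
\[
V_k(Z)^2\ge\frac{k+1}k\sqrt{\frac{(m-k+1)(n-k+1)}{(m-k)(n-k)}}\;V_{k-1}(Z)\,V_{k+1}(Z),\qquad1\le k<n .
\]
Let $1\le k<l\le n$. Among the sums of $n+1$ segments with a given value $V_l>0$, the intrinsic volume $V_k$ is minimal exactly for the regular rhombic dodecahedra. Among the sums of $n$ segments, it is minimal exactly for the cubes.
\end{cor}

For a general convex body, the Alexandrov-Fenchel inequality gives the factor $\frac{j+1}j\,\kappa_{j-1}\kappa_{j+1}/\kappa_j^2$ in place of the square root, where $j=n-k$. That factor is $1+\frac1{2j}+O(j^{-2})$, while the sharp factor for parallelotopes is $1+\frac1j$.

\subsection{Coordinate projections of convex bodies}

For $K\subset\R^n$ and $S\subset[n]$, let $|P_SK|$ be the $|S|$-dimensional volume of the projection of $K$ onto $\operatorname{span}(e_i:i\in S)$, with $|P_\emptyset K|=1$.

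\begin{thm}\label{thm:proj}
Let $n\ge2$, let $K\subset\R^n$ be a non-empty compact set, and put
\[
Q_k(p)=\binom nk^{-1}\sum_{|S|=k}|P_SK|^p .
\]
For every $p>0$, the sequence $Q_k(p)^{1/k}$, $1\le k\le n$, is non-increasing. If $K$ is convex and $0<p\le1$, then the sequence $Q_k(p)$, $0\le k\le n$, is log-concave.
\end{thm}

\begin{proof}
The Loomis-Whitney inequality \cite{LW}, applied to $P_SK$, states that $|P_SK|^{|S|-1}\le\prod_{i\in S}|P_{S-i}K|$. So the first assertion follows from Theorem~\ref{thm:abstract}. If $K$ is convex, then for $x\in\R_+^n$ and $y\ge0$,
\[
\Big|yK+\sum_{i=1}^nx_i[0,e_i]\Big|=\sum_{S\subset[n]}|P_{[n]\setminus S}K|\,x^Sy^{n-|S|}.
\]
By (L4), the set function $S\mapsto|P_{[n]\setminus S}K|$ is Lorentzian. By Theorem~\ref{thm:power} so is its $p$-th power, and we conclude by \eqref{eq:ulc}.
\end{proof}

For $p=1$ the second assertion is the Alexandrov-Fenchel inequality for $K$ and the unit cube. All the inequalities of Theorem~\ref{thm:proj} are equalities for $K=[0,a]^n$.

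\subsection{Adding segments to a zonoid}

We return to \eqref{eq:concave}. For ellipsoids it holds jointly in the lengths of the segments.

\begin{thm}\label{thm:ellipsoid}
Let $A\subset\R^n$ be an ellipsoid and $v_1,\dots,v_m\in\R^n$, with $m\le n$. Then the function
\[
x\longmapsto\Big|A+\sum_{i=1}^mx_i[0,v_i]\Big|^{1/m}
\]
is concave on $\R_+^m$.
\end{thm}

\begin{proof}
After an affine transformation, $A=B_2^n$. Put $c_S=\kappa_{n-|S|}|v_S|$. The set function $|v_S|$ is Lorentzian by Theorem~\ref{thm:newton}. By \eqref{eq:rescale} and the log-concavity of $(\kappa_j)$, passing from $|v_S|$ to $c_S$ multiplies each $D^S$ by a number in $(0,1]$. This preserves the condition of Lemma~\ref{lem:local}, so $c$ is Lorentzian. By \eqref{eq:steiner} our function is $f_c(x,1)^{1/m}$, which is concave by (L3).
\end{proof}

The ellipsoid cannot be replaced by a general zonoid, because \eqref{eq:concave} for $m=2$ and all $v_1,v_2$ is equivalent to \eqref{eq:LW}; see \cite{FMMZ}. In the six-generator counterexample of \cite{FHMNWZ}, the two sides of \eqref{eq:LW} have ratio $323/312$. The zonoid of the trigonometric moment curve gives a larger ratio.

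\begin{prop}\label{prop:trig}
For every $n\ge3$ there are a zonoid $A\subset\R^n$ and orthonormal vectors $u,v$ such that
\[
\frac{|A|\,|P_{[u,v]^\perp}A|_{n-2}}{|P_{u^\perp}A|_{n-1}\,|P_{v^\perp}A|_{n-1}}=\frac{\pi^2}8\cdot\frac{n-1}n\cdot\frac{\Gamma(\frac n2+1)\,\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)^2}.
\]
This ratio equals $\pi/3$ for $n=4$ and tends to $\pi^2/8$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $F_r=\{-\frac{r-1}2,-\frac{r-3}2,\dots,\frac{r-1}2\}$. Let $\zeta(\theta)\in\R^n$ have coordinates $\sqrt2\cos j\theta$ and $\sqrt2\sin j\theta$ for the positive $j\in F_n$, together with the coordinate $1$ if $n$ is odd. Let $A=\frac1{2\pi}\int_0^{2\pi}[0,\zeta(\theta)]\,d\theta$, and let $u,v$ be the two coordinate directions of frequency $\nu=\frac{n-1}2$. The volume of a coordinate projection of $A$ of dimension $r$ is $1/r!$ times the mean of the corresponding absolute determinant over $[0,2\pi]^r$.

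The coordinates of $\zeta$ are obtained from $(e^{ij\theta})_{j\in F_n}$ by a unitary map. By Vandermonde's formula, $|\det(e^{ij\theta_l})_{j\in F_r,\,l\le r}|$ equals $\Delta_r=\prod_{a<b}|e^{i\theta_a}-e^{i\theta_b}|$. By Dyson's integral (see \cite{For}), the mean of $\Delta_r$ is $\Gamma(\frac r2+1)/\Gamma(\frac32)^r$. Hence
\[
|A|=z_n,\qquad|P_{[u,v]^\perp}A|_{n-2}=z_{n-2},\qquad\text{where }z_r=\frac{\Gamma(\frac r2+1)}{r!\,\Gamma(\frac32)^r}.
\]

Now delete only one of the two coordinates of frequency $\nu$. Up to a factor of modulus one, the other is $(e^{i\nu\theta}\pm e^{-i\nu\theta})/\sqrt2$. We have $F_{n-2}\cup\{\nu\}=F_{n-1}+\frac12$ and $F_{n-2}\cup\{-\nu\}=F_{n-1}-\frac12$. So the absolute determinant at $n-1$ points is
\[
\sqrt2\,\Big|\cos\Big(\frac{\theta_1+\dots+\theta_{n-1}}2+\beta\Big)\Big|\,\Delta_{n-1}
\]
for some constant $\beta$. A common rotation of the angles does not change $\Delta_{n-1}$, and averaging over such rotations replaces $|\cos|$ by $2/\pi$. Thus both hyperplane projections have volume $\frac{2\sqrt2}\pi z_{n-1}$. The ratio is $\frac{\pi^2}8\,z_nz_{n-2}/z_{n-1}^2$, as claimed.
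\end{proof}

\begin{ques}
Does \eqref{eq:LW} hold for all zonoids, in all dimensions, when its right-hand side is multiplied by $\pi^2/8$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ALOV2} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, \emph{Ann. of Math.} 199 (2024).

\bibitem{ALOV3} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, \emph{Proc. Amer. Math. Soc.} 152 (2024).

\bibitem{Tree} F.~Ardila-Mantilla et al., Tree metrics and log-concavity for matroids, arXiv:2601.02547.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.

\bibitem{BM} S.~Brazitikos and F.~McIntyre, Vector-valued Maclaurin inequalities, \emph{Commun. Contemp. Math.} 24 (2022).

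\bibitem{CGM} M.~Cryan, H.~Guo and G.~Mousa, Modified log-Sobolev inequalities for strongly log-concave distributions, \emph{Ann. Probab.} 49 (2021), 506--525.

\bibitem{For} P.~J.~Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{FHMNWZ} M.~Fradelizi, A.~Hubard, A.~Manui, C.~S.~Ndiaye, S.~Wang and A.~Zvavitch, Volume and projection inequalities I: zonoids and Courtade's conjecture, arXiv:2608.12681.

\bibitem{FMMZ} M.~Fradelizi, M.~Madiman, M.~Meyer and A.~Zvavitch, On the volume of the Minkowski sum of zonoids, \emph{J. Funct. Anal.} 286 (2024).

\bibitem{JL} A.~Jo\'os and Z.~L\'angi, Isoperimetric problems for zonotopes, \emph{Mathematika} 69 (2023).

\bibitem{Kal} Th.~Kaluza, \"Uber die Koeffizienten reziproker Potenzreihen, \emph{Math. Z.} 28 (1928), 161--170.

\bibitem{LW} L.~H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

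\bibitem{RSJ} J.~Robinson, S.~Sra and S.~Jegelka, Flexible modeling of diversity with strongly log-concave distributions, \emph{Advances in Neural Information Processing Systems} 32 (2019).

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{Sko} R.~Skorupinski, Zonoid volumes are not log-submodular, arXiv:2608.07702.

\bibitem{Vyb} J.~Vyb\'iral, A variant of Schur's product theorem and its applications, \emph{Adv. Math.} 368 (2020).

\end{thebibliography}

\end{document}
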